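# Finite-Sample Inference on Multiple Long-Run Relations in Panels with Unrestricted Common Trends

Claude

*Autonomous unpublished manuscript*

## Abstract

Methods for long-run relations in large panels restrict the latent common factors, the dependence between units, or both. This paper proposes confidence sets that restrict neither, apart from an upper bound, $k$, on the number of factors. The factors can have any paths and any strength, and can depend on the shocks. The method discards the extreme eigenvalues of a matrix of sub-sample cross products, and its finite-sample coverage follows from an extension of the sign test to matrices. Let $n$ and $T$ be the panel dimensions and $N$ the effective number of independent units. When $k+1$ is at most a small multiple of $\min(N,T/\log n)$, the number of relations is recovered with high probability, and the space they span is estimated with an error of order $(k+1)^{3/2}/(T\sqrt N)$. A matching lower bound shows that this is the minimax rate in $k$, $T$ and $N$.

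## 1 Introduction

This paper studies long-run relations in panels whose units share trends of unknown form and depend on one another in unknown ways. The starting point is the pooled minimum eigenvalue (PME) estimator of Chudik, Pesaran and Smith (2025), henceforth CPS. It handles several relations without a causal ordering or a model of the short run, and it allows $n$ to exceed $T$.

The theory of PME requires stationary latent factors, shocks that are independent across units and, for inference, $T\approx n^d$ with $d>1/2$. The first two conditions are hard to defend for firms or countries, which share technology and price trends and are linked through trade and ownership. They also matter. A unit root factor enters the PME covariance matrix at the same order as the unit-specific trends, and in general makes the estimator inconsistent.

We dispense with the first two conditions and replace the third by a logarithmic one. The sample is split into $q$ sub-samples, and each candidate relation is assigned $q\times q$ matrices of cross products. However large the factors are, they can move the eigenvalues of such a matrix by at most $2k$ places in their ordering. The middle eigenvalues are therefore protected in the way that a median is protected from outliers. This yields three results.

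First, we obtain confidence sets with a finite-sample coverage bound. The bound is a binomial probability plus a term that is exponentially small in $T/q$. It holds for every $n$ and every pattern of cross-section dependence. No factor, loading or variance is estimated.

Second, the same eigenvalues estimate the number of relations and their coefficients. The error, and the width of the confidence sets, are of order
$$\frac{(k+1)^{3/2}}{T\sqrt N},$$
where $N$ need not be known. With independent units and fixed $k$ this is the rate that CPS obtain with stationary factors, and $T$ need only be of order $\log n$.

Third, no procedure can improve on this rate. A confidence set that allows for $k$ factors must be this wide even when the data contain none. Point estimation, by contrast, attains the rate without knowledge of $k$.

The contribution is theoretical. The binomial bound is conservative, and we report no simulations. Section 8 discusses the sample lengths required.

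**Related literature:** The closest work on nonstationary factors is Bai, Kao and Ng (2009). They obtain the $T\sqrt n$ rate for a single equation with strong I(1) factors. Their inference assumes cross-sectionally independent errors, and their bias corrections need $T$ to grow faster than $n$. Kapetanios, Pesaran and Yamagata (2011) allow I(1) factors when the idiosyncratic components are stationary. Peng, Su, Westerlund and Yang (2021) allow general trends, with pervasive loadings and errors independent of the regressors. Ng and Gospodinov (2026) study cross-section regressions in time averages and long differences, which resemble our contrasts. Banerjee, Marcellino and Osbat (2004) document the distortions caused by cointegration across units.

Armstrong, Weidner and Zeleneev (2022) give asymptotic confidence intervals that are valid for any factor strength, in a regression with strictly exogenous regressors and weakly correlated errors. Like Moon and Weidner (2015), they need only a bound on the number of factors. Zhu (2019) shows that such robustness must lengthen confidence intervals. To our knowledge, no earlier method combines nonstationary factors of any strength with unrestricted dependence across units, and the optimal dependence on $k$ for long-run relations was not known.

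Several ingredients are borrowed. Sub-sample averages as a filter come from Müller and Watson (2018) and CPS. Instruments dated away from the errors go back at least to Griliches and Hausman (1986). Inference from a few nearly independent sub-samples is developed by Ibragimov and Müller (2010) and Canay, Romano and Shaikh (2017). Our matrix sign test rests on a theorem of Kleitman (1966). Part (b) of the lower bound adapts the moment matching method of Lepski, Nemirovski and Spokoiny (1999), and Corollary 2 uses the selection rule of Lepski (1990).

**Outline of the paper:** Sections 2 and 3 give the model and assumptions. Section 4 introduces the trimmed eigenvalues, and Section 5 the confidence sets. Section 6 estimates the number of relations and their span. Section 7 states the lower bound. Section 8 chooses the tuning constants and establishes the minimax rate. Section 9 concludes. Proofs are in the appendix, and the lemmas are in the supplement.

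**Notations:** $|b|$ is the Euclidean norm. $\|A\|$ and $\|A\|_F$ are the spectral and Frobenius norms, $\|A\|_4=\|AA'\|_F^{1/2}$ is the Schatten 4-norm, and $\operatorname{sym}(A)=(A+A')/2$. Eigenvalues $\lambda_j(\cdot)$ are in increasing order and singular values $\sigma_j(\cdot)$ in decreasing order. $F_q$ is the binomial$(q,1/2)$ distribution function. For subspaces of equal dimension, $\operatorname{dist}$ is the spectral norm of the difference of their projections. The constant $K$ depends only on $m,K_0,\rho,\psi$, introduced below. The positive constants $K_\epsilon$ and $\kappa_\epsilon$ may also depend on $\epsilon\in(0,1)$. All can change from line to line.

## 2 Preliminaries

For $i=1,\dots,n$ and $t=1,\dots,T$ we observe the $m\times1$ vector
$$w_{it}=\mu_i+G_if_t+x_{it},\qquad x_{it}=C_is_t+v_{it},\tag{1}$$
where
$$s_t=u_1+\dots+u_t,\qquad v_{it}=\sum_{h\ge0}C^*_{ih}u_{t-h}.$$
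Here $f_t$ is a $k\times1$ vector of latent factors. Some columns of $G_i$ may be zero, so $k\ge0$ is only an upper bound. The vector $u_t$ collects the shocks of the whole panel. Its dimension is arbitrary, and any unit can respond to any shock. In CPS each unit responds only to its own block of $u_t$.

Define
$$\Psi=n^{-1}\sum_{i=1}^nC_iC_i',\qquad \mathcal B_0=\ker\Psi,\qquad r_0=\dim\mathcal B_0 .$$
A vector $b$ belongs to $\mathcal B_0$ exactly when $b'C_i=0$ for every $i$. In that case $b'w_{it}$ is stationary apart from the fixed effect and the factors. We call these vectors long-run relations. For any $b$, we write $b_\perp$ for its component orthogonal to $\mathcal B_0$.

## 3 Assumptions and identification conditions

Coverage needs only the first assumption.

**Assumption 1.** The $u_t$ are independent and identically distributed over $t$, with mean zero and identity covariance matrix. The matrices $C_i$ and $C^*_{ih}$ are nonrandom, with $\|C_i\|_F\le K_0$ and $\|C^*_{ih}\|_F\le K_0\rho^h$ for some $0<\rho<1$.

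Nothing is assumed about $\mu_i$, $G_i$ or $f_t$. They can be arbitrary random variables, and may depend on past and future shocks. The factors can be integrated of any order, explosive, deterministic or subject to breaks.

Precision needs a second assumption.

**Assumption 2.** (a) $\operatorname{Var}(u_t'Au_t)\le K_0\|A\|_F^2$ for every square matrix $A$. (b) The nonzero eigenvalues of $\Psi$ are at least $\psi>0$. (c) For some integer $1\le N\le n$ and all $h\ge0$,
$$\frac1{n^2}\sum_{i,i'}\|C_iC_{i'}'\|_F^2\le\frac{K_0^4}N,\qquad \frac1{n^2}\sum_{i,i'}\|C^*_{ih}C^{*\prime}_{i'h}\|_F^2\le\frac{K_0^4\rho^{4h}}N .$$

**Remark 1.** Part (a) holds if $u_t$ consists of independent sub-vectors of bounded dimension with bounded fourth moments. Part (c) defines the effective number of units, and always holds with $N=1$. For independent units $N=n$. For independent clusters of size $L$, $N$ is of order $n/L$, and the clusters need not be known. Networks, spatial dependence and cointegration across units are all covered.

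**Remark 2.** When $N$ is small relative to $k$, the factors can mimic the remaining stochastic trends, and $\mathcal B_0$ need not be identified. The confidence sets then remain valid but may be uninformative.

## 4 Estimation of long-run relations

### 4.1 Sub-sample contrasts

Choose $q$ with $g=\lfloor T/(6q)\rfloor\ge1$. Split the first $6qg$ periods into $q$ consecutive sub-samples. Split sub-sample $\ell$ into six consecutive segments $S_{\ell1},\dots,S_{\ell6}$, each of length $g$. Define
$$z_{i\ell}=\sum_{t\in S_{\ell4}}\Delta w_{it},\qquad d_{i\ell}=\frac1g\sum_{t\in S_{\ell6}}w_{it}-\frac1g\sum_{t\in S_{\ell2}}w_{it}.$$
The odd segments serve as gaps. A permanent shock during $S_{\ell4}$ moves both contrasts, whereas a transitory one has almost died out by $S_{\ell6}$. So $z_{i\ell}$ is an instrument for $b'd_{i\ell}$.

For $a=1,\dots,m$, let $Z_a$ be the $n\times q$ matrix whose $(i,\ell)$ entry is the $a$th coordinate of $z_{i\ell}$. Let $D(b)$ be the $n\times q$ matrix with entries $b'd_{i\ell}$. The procedure is based on the $q\times q$ matrices
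$$M_a(b)=\operatorname{sym}\{n^{-1}Z_a'D(b)\}.\tag{2}$$
A superscript $x$ will denote the same quantity computed from the unobserved $x_{it}$.

### 4.2 Trimmed eigenvalues

The mean of $M_a^x(b)$ is close to $g(\Psi b)_aI_q$, so each of its $q$ eigenvalues measures the same number. The factors can destroy the diagonal entries of $M_a(b)$ and its trace. They cannot move many of its eigenvalues far.

**Proposition 1.** For every realization of (1), all $a$ and $b$, and $1\le j\le q-2k$,
$$\lambda_j(M_a(b))\le\lambda_{j+2k}(M^x_a(b)),\qquad \lambda_j(M^x_a(b))\le\lambda_{j+2k}(M_a(b)).$$

We therefore discard the $c$ smallest and the $c$ largest eigenvalues. When $c\ge2k$, the accuracy of those that remain is governed by
$$\omega=\frac{q}{\sqrt{(c+1-2k)N}}.$$

**Proposition 2.** Suppose Assumptions 1 and 2 hold, $2k\le c<q/2$, and $\rho^g\le1/n$. There is a random variable $\xi\ge0$ with $\mathbb E\xi\le K$ such that
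$$\big|\lambda_j(M_a(b))-g(\Psi b)_a\big|\le\xi\,\omega\,(|b|+g|b_\perp|)\tag{3}$$
simultaneously for all $a$, all $b\in\mathbb R^m$, and $c+1\le j\le q-c$.

The signal in (3) is proportional to $g$, but the error at a true relation is not. This is the source of super-consistency.

## 5 Finite-sample inference

### 5.1 A sign test for matrices

At a true relation, exchanging the second and sixth segments of sub-sample $\ell$ reverses the sign of one column of $D^x(b)$. It leaves the joint distribution almost unchanged. This symmetry alone controls the signs of the eigenvalues.

**Proposition 3.** Let $A$ be a random $q\times q$ matrix whose distribution is unchanged when the sign of any one column is reversed. For every integer $0\le j<q/2$,
$$\Pr\{\operatorname{sym}(A)\text{ has at least }q-j\text{ positive eigenvalues}\}\le F_q(j).$$

For a diagonal matrix with nonzero diagonal entries this is the classical sign test, and equality holds. Off-diagonal entries, whatever their size and dependence, cannot increase the probability.

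### 5.2 Coverage

For a tolerance $\tau\ge0$, let
$$\mathcal C=\Big\{b\ne0:\ \lambda_{c+1}(M_a(b))\le\tau|b|\ \text{ and }\ \lambda_{q-c}(M_a(b))\ge-\tau|b|\ \text{ for all }a\Big\}.\tag{4}$$
Thus $b$ is retained when the range of each trimmed spectrum contains zero, up to the tolerance.

**Theorem 1.** Let $c\ge0$ and $c+2k<q/2$, and fix $b\ne0$.

(a) If Assumption 1 holds, $b\in\mathcal B_0$ and $\tau>0$, then
$$\Pr(b\notin\mathcal C)\le2mF_q(c+2k)+Kq\sqrt g\,\rho^g/\tau .\tag{5}$$

(b) Alternatively, let $x_{it}$ be any process for which $\{(\Delta x_{it},b'x_{it})_{i\le n}\}_t$ is strictly stationary, with absolute regularity coefficients $\beta(\cdot)$. Then for every $\tau\ge0$,
$$\Pr(b\notin\mathcal C)\le2mF_q(c+2k)+3q\beta(g).$$

Part (a) needs only second moments, and its constant does not depend on $n$. Part (b) needs neither moments nor linearity. If the short-run dynamics are moving averages of order less than $g$, the remainder in (5) vanishes and the bound is exactly binomial.

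### 5.3 Width and exactly identified relations

**Theorem 2.** Suppose the conditions of Proposition 2 hold, $\tau\le1/n$, and $\omega\le1/K_\epsilon$. With probability at least $1-\epsilon$,
$$|b_\perp|\le K_\epsilon\frac\omega g|b|\qquad\text{for every }b\in\mathcal C .\tag{6}$$

Suppose the relations are exactly identified as the columns $b_j=(e_j',\theta_j')'$ of $(I_{r_0},\Theta')'$. A confidence set for $\theta_j$ is
$$\mathcal C_j=\{\theta:(e_j',\theta')'\in\mathcal C\},$$
and the Bonferroni inequality gives joint coverage of all columns.

To bound its width, put $L=(1+\|\Theta\|^2)^{1/2}$. The matrix $(-\Theta,I)$ has norm $L$ and annihilates $\mathcal B_0$. For $b=(e_j',\theta')'$ we therefore have $|\theta-\theta_j|\le L|b_\perp|$, and also $|b|\le L+|\theta-\theta_j|$. Hence
$$|b_\perp|\le\delta|b|\ \text{ and }\ L\delta\le\tfrac12\quad\Longrightarrow\quad|\theta-\theta_j|\le2L^2\delta .\tag{7}$$

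## 6 Estimation of $r_0$ by thresholding

PME uses the smallest eigenvalues of a covariance matrix. We replace its quadratic form by a median eigenvalue, and use the min–max characterization of eigenvalues:
$$\phi(b)=\max_a\big|\lambda_{\lceil q/2\rceil}(M_a(b))\big|,\qquad \hat\phi_j=\min_{\dim V=j}\ \max_{b\in V,\,|b|=1}\phi(b).$$
Set
$$\hat r=\#\{1\le j\le m:\hat\phi_j\le\sqrt g\},$$
and let $\hat{\mathcal B}$ be a subspace attaining $\hat\phi_{\hat r}$. If $\hat r=0$, take $\hat{\mathcal B}=\{0\}$.

The confidence set also provides a test of $H_0:r_0\ge r$, for $1\le r\le m$. Reject if some subspace spanned by $m-r+1$ coordinate vectors contains no point of $\mathcal C$.

**Theorem 3.** (a) Under the conditions of Theorem 2, and if $g\ge K_\epsilon$, with probability at least $1-\epsilon$,
$$\hat r=r_0\qquad\text{and}\qquad\operatorname{dist}(\hat{\mathcal B},\mathcal B_0)\le K_\epsilon\,\omega/g .$$
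On the same event the test rejects every false hypothesis $r_0\ge r$.

(b) If Assumption 1 holds, $c+2k<q/2$ and $\tau>0$, the size of the test is at most $\binom m{r-1}$ times the right side of (5).

## 7 A lower bound

A factor can hide more than one direction of a stochastic trend. If it is too weak to be detected, it can shift many eigenvalues by a small amount. The next theorem measures this effect.

**Theorem 4.** Fix $1\le r_0<m$, $K_0\ge2\sqrt m$ and $\psi\le1$. Let $1\le N\le n$, $T\ge1$ and $k\ge0$ be arbitrary.

(a) Put $\delta=\min\{1,\kappa_\epsilon(k+1)^{3/2}/(T\sqrt N)\}$. There are two models that satisfy Assumptions 1 and 2 with $r_0$ relations, the first with no factors and the second with $k$, such that:

- the distributions of the data differ by at most $\epsilon$ in total variation;
- the two spaces $\mathcal B_0$ are at distance at least $\delta/\sqrt2$.

(b) Replace $\kappa_\epsilon$ by $\kappa_\epsilon/\log(k+2)$, and allow $k$ factors in both models. Then the same conclusion holds with factors and loadings that are independent of $\{v_{it}\}$.

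By (a), every estimator of $\mathcal B_0$ errs by at least $\delta/(2\sqrt2)$, with probability at least $(1-\epsilon)/2$, in one of the two models.

Now take any confidence set with coverage $1-\alpha$ in all models with $k$ factors. In the model without factors, it contains a vector with $|b_\perp|\ge\delta|b|/\sqrt2$ with probability at least $1-\alpha-\epsilon$. So its width cannot adapt to the absence of factors.

The factors in (a) depend on the stationary errors. Part (b) shows that excluding such dependence can improve the rate by at most a factor $\log(k+2)$.

## 8 How to choose $q$ and $c$

A simple choice is $c=\lfloor q/4\rfloor$ with $q\ge16k$, so that (4) uses the interquartile range of the eigenvalues. Then $c+2k\le3q/8$ and $c+1-2k\ge q/8$. By Hoeffding's inequality and the definition of $\omega$,
$$F_q(c+2k)\le e^{-q/32},\qquad\omega\le\sqrt{8q/N}.\tag{8}$$
With $\tau=1/n$ and $\rho^g\le n^{-4}$, the remainder in (5) is at most $Kq/n^2$, since $\sqrt g\,\rho^{g/4}\le K$. Also $g\ge T/(12q)$. Inserting these bounds in Theorems 1 to 3 gives the main result.

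**Corollary 1 (minimax rate).** Fix $\alpha,\epsilon\in(0,1)$, and set
$$q=16k+\lceil32\log(4m/\alpha)\rceil,\qquad c=\lfloor q/4\rfloor,\qquad\tau=1/n.$$
There are positive constants $\kappa$ and $K'$, depending only on $\alpha,\epsilon,m,K_0,\rho,\psi$, with the following property. Suppose Assumptions 1 and 2 hold and
$$k+1\le\kappa\min\{N,\ T/\log n\}.$$
Then $\mathcal C$ covers each nonzero $b\in\mathcal B_0$ with probability at least $1-\alpha$. With probability at least $1-\epsilon$, $\hat r=r_0$ and
$$\max\Big\{\operatorname{dist}(\hat{\mathcal B},\mathcal B_0),\ \sup_{b\in\mathcal C}\frac{|b_\perp|}{|b|}\Big\}\le K'\,\frac{(k+1)^{3/2}}{T\sqrt N}.$$
For the classes in Theorem 4, neither bound can be improved by more than a constant factor.

Point estimation does not need a bound on $k$. Suppose $r_0$ is known and the relations are identified as in Section 5.3. Compute $\mathcal C_j(q)$, with $c=q/4$ and $\tau=1/n$, for every power of two in the range
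$$4\le q\le\min\{n,\ T/(\log n)^2\}.$$
Let $\hat q$ be the smallest such value for which $\bigcap_{q\ge\hat q}\mathcal C_j(q)$ is nonempty, and let $\hat\theta_j$ be any point of this intersection. If there is none, set $\hat\theta_j=0$.

**Corollary 2.** Suppose Assumptions 1 and 2 hold, $\|\Theta\|$ is bounded, $(k+1)/N\to0$, and $(k+1)(\log n)^2/T\to0$. Then
$$\hat\theta_j-\theta_j=O_p\big((k+1)^{3/2}/(T\sqrt N)\big).$$

In practice the exact binomial probability should be used in place of (8). For $m=2$, $k=1$ and $c=2$, a binomial term below five per cent needs $q=19$. This requires $T\ge114$ even with $g=1$. As it stands, the method is therefore suited to quarterly or monthly panels rather than the annual panels studied by CPS.

## 9 Concluding remarks

Long-run relations in a large panel can be estimated and tested without modelling the common trends or the dependence between units. Trimming eigenvalues removes the influence of the factors, and a sign symmetry supplies the critical values. The resulting rate is optimal in the number of factors, the length of the panel and its effective width.

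Three questions remain open. The constants need to be reduced before the method can be used with annual data. We have not shown that the product $(k+1)\log n$ is the shortest possible sample length. Finally, we have not determined whether the logarithm in Theorem 4(b) is needed.

## A Appendix

Let $x^\circ_{it}=C_is_t+v^\circ_{it}$, where $v^\circ_{it}=\sum_{h=0}^{g-1}C^*_{ih}u_{t-h}$. A superscript $\circ$ denotes quantities computed from $x^\circ_{it}$.

**Proof of Proposition 1.** The contrasts remove $\mu_i$. Hence
$$Z_a=Z_a^x+\Lambda_aF_z',\qquad D(b)=D^x(b)+\Lambda(b)F_d',$$
where $\Lambda_a$ and $\Lambda(b)$ are $n\times k$, and $F_z$ and $F_d$ are the $q\times k$ matrices of contrasts of $f_t$.

Choose a subspace of dimension $q-2k$ orthogonal to the columns of $F_z$ and $F_d$. The quadratic forms of $M_a(b)$ and $M^x_a(b)$ agree on it, so the two matrices have a common compression $\tilde M$. Cauchy's interlacing theorem gives
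$$\lambda_j(A)\le\lambda_j(\tilde M)\le\lambda_{j+2k}(A)$$
for both $A=M_a(b)$ and $A=M_a^x(b)$. ∎

**Proof of Proposition 2.** The matrix $E_a(b)=M^x_a(b)-g(\Psi b)_aI_q$ is linear in $b$. Since $\sqrt g\,\rho^g\le K\rho^{g/2}\le KN^{-1/2}$, Lemmas 1 and 2 give
$$\mathbb E\|E_a(b)\|_F\le KqN^{-1/2}(|b|+g|b_\perp|).$$
Take an orthonormal basis $b^{(1)},\dots,b^{(m)}$ whose first $r_0$ members span $\mathcal B_0$, and define
$$\xi=\frac{\sqrt N}q\sum_{a=1}^m\sum_{j=1}^m\frac{\|E_a(b^{(j)})\|_F}{1+g|b^{(j)}_\perp|}.$$
Then $\mathbb E\xi\le K$. For every $b$ and $j$ we have $|b'b^{(j)}|\,(1+g|b^{(j)}_\perp|)\le|b|+g|b_\perp|$. Linearity therefore yields, simultaneously in $a$ and $b$,
$$\|E_a(b)\|_F\le\xi qN^{-1/2}(|b|+g|b_\perp|).$$

Put $s=c+1-2k$. For $c+1\le j\le q-c$, Proposition 1 places $\lambda_j(M_a(b))-g(\Psi b)_a$ between $\lambda_s(E_a(b))$ and $\lambda_{q+1-s}(E_a(b))$. Fewer than $s$ eigenvalues of $E_a(b)$ can exceed $\|E_a(b)\|_F/\sqrt s$ in absolute value. This proves (3). ∎

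**Proof of Proposition 3.** We use Kleitman's (1966) theorem: if $2j<q$, a subset of $\{-1,1\}^q$ in which any two members differ in at most $2j$ coordinates has at most $\sum_{i\le j}\binom qi$ members.

Fix a realization of $A$. For $e\in\{-1,1\}^q$ write $D_e=\operatorname{diag}(e)$. Call $e$ good if $\operatorname{sym}(AD_e)$ has at least $q-j$ positive eigenvalues.

Suppose $e$ and $\tilde e$ are good. There are subspaces $V$ and $\tilde V$, each of codimension at most $j$, on which the forms $y'AD_ey$ and $y'AD_{\tilde e}y$ are respectively positive definite. If $e$ and $\tilde e$ differed in more than $2j$ coordinates, some nonzero $y\in V\cap\tilde V$ would be supported on those coordinates. Then $D_{\tilde e}y=-D_ey$, and the two forms would have opposite signs at $y$. This is a contradiction.

By Kleitman's theorem, the proportion of good vectors is at most $F_q(j)$. If $e$ is uniform and independent of $A$, then $AD_e$ has the distribution of $A$. Averaging over $A$ completes the proof. ∎

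**Proof of Theorem 1.** Take $|b|=1$ and put $j=c+2k$. By Proposition 1, $b\notin\mathcal C$ implies that, for some $a$,
$$\lambda_{j+1}(M^x_a(b))>\tau\quad\text{or}\quad\lambda_{j+1}(-M^x_a(b))>\tau.\tag{A.1}$$

(a) Since $b'C_i=0$, column $\ell$ of $D^\circ(b)$ is the difference between the averages of $(b'v^\circ_{it})_{i\le n}$ over $S_{\ell6}$ and over $S_{\ell2}$. The first average is a function of the shocks in $S_{\ell5}\cup S_{\ell6}$. The second is the same function of the shocks in $S_{\ell1}\cup S_{\ell2}$. The matrix $Z_a^\circ$ involves only shocks in third and fourth segments.

Exchange the shocks in $S_{\ell1}\cup S_{\ell2}$ with those in $S_{\ell5}\cup S_{\ell6}$. This preserves their joint distribution, reverses column $\ell$ of $Z_a^{\circ\prime}D^\circ(b)$, and changes no other column. Applying Proposition 3 to this matrix and to its negative gives
$$\Pr\{\lambda_{j+1}(\pm M^\circ_a(b))>0\}\le F_q(j).$$

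By Lemma 1 and Markov's inequality, $\max_a\|M_a^x(b)-M_a^\circ(b)\|\le\tau$ outside an event of probability at most $Kq\sqrt g\,\rho^g/\tau$. When this bound holds, (A.1) and Weyl's inequality imply one of the $2m$ events just bounded.

(b) The event (A.1) is determined by the stationary process on the $3q$ even segments. Consecutive even segments are separated by $g$ periods. The joint law of the process on these segments is therefore within $(3q-1)\beta(g)$ of the product of its marginals in total variation (Yu, 1994).

Under the product law, the blocks on $S_{\ell2}$ and $S_{\ell6}$ are independent and identically distributed, and independent of all other blocks. Exchanging them reverses column $\ell$ of $Z_a^{x\prime}D^x(b)$ and changes nothing else. Proposition 3 applies. ∎

**Proof of Theorem 2.** By Markov's inequality, $\xi\le K/\epsilon$ with probability at least $1-\epsilon$. Work on this event. Put $\gamma=\psi/(2\sqrt m)$, and take $K_\epsilon$ so large that $\xi\omega\le\min(1,\gamma)$.

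For a unit vector $b$ we have $|\Psi b|\ge\psi|b_\perp|$, so $|(\Psi b)_a|\ge2\gamma|b_\perp|$ for some $a$. For this $a$ and one choice of sign, (3) gives
$$\pm\lambda_j(M_a(b))\ge\gamma g|b_\perp|-\xi\omega\qquad\text{for all }c+1\le j\le q-c.\tag{A.2}$$
If $b\in\mathcal C$, the right side is at most $\tau$. Since $\tau\le1/n\le\omega$, we obtain $|b_\perp|\le(1+\xi)\omega/(\gamma g)$. ∎

**Proof of Theorem 3.** (a) Work on the same event, and note that $c+1\le\lceil q/2\rceil\le q-c$. By (3) and (A.2), unit vectors satisfy
$$\phi(b)\le\xi\omega\quad\text{if }b\in\mathcal B_0,\qquad\qquad\phi(b)\ge\gamma g|b_\perp|-\xi\omega\quad\text{always}.$$
Thus $\hat\phi_j\le\xi\omega\le1$ for $j\le r_0$. A subspace of dimension $j>r_0$ contains a unit vector orthogonal to $\mathcal B_0$. For such $j$, therefore, $\hat\phi_j\ge\gamma g-1>\sqrt g$ when $g\ge K_\epsilon$. Hence $\hat r=r_0$.

Every unit vector in $\hat{\mathcal B}$ has $\phi(b)\le\xi\omega$, and so $|b_\perp|\le2\xi\omega/(\gamma g)$. The largest such $|b_\perp|$ equals $\operatorname{dist}(\hat{\mathcal B},\mathcal B_0)$.

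Now let $r_0<r$, and let the columns of $U$ be an orthonormal basis of $\mathcal B_0^\perp$. By the Cauchy–Binet formula, some $m-r_0$ rows of $U$ form a matrix with squared determinant at least $2^{-m}$. Its singular values are at most one, so the smallest is at least $2^{-m/2}$. Every $b$ supported on these coordinates thus has $|b_\perp|\ge2^{-m/2}|b|$. For large $g$, the proof of Theorem 2 shows that no such $b$ lies in $\mathcal C$. Since $m-r_0\ge m-r+1$, the test rejects.

(b) If $r_0\ge r$, each coordinate subspace of dimension $m-r+1$ contains a nonrandom, nonzero element of $\mathcal B_0$. Apply Theorem 1 to these $\binom m{r-1}$ vectors. ∎

**Proof of Theorem 4.** Divide the units into $N$ groups, each of size between $1$ and $2n/N$. Units in a group have identical data, and each group has its own independent standard Gaussian shocks.

Let the $N\times T$ matrices of the first two variables be
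$$Y=\theta X+W+\Gamma\qquad\text{and}\qquad X.$$
The rows of $X$ are independent standard Gaussian random walks, $W$ has independent standard Gaussian entries and is independent of $X$, and $\operatorname{rank}\Gamma\le k$. The other variables are $r_0-1$ white noises and $m-r_0-1$ random walks, independent of $(Y,X)$ and with the same law in both models.

For $0\le\theta\le1$ this is a model of the form (1), with $\Gamma$ as the factor component. We have $\|C_i\|_F^2\le m$ and $\|C_{i0}^*\|_F^2\le m$, and all other lags vanish. Each unit shares shocks with at most $2n/N$ units. The nonzero eigenvalues of $\Psi$ are at least one. So Assumptions 1 and 2 hold.

The space $\mathcal B_0$ is spanned by $(1,-\theta,0,\dots,0)'$ and the white noise coordinates. The spaces for $\theta=0$ and $\theta=\delta$ are at distance $\delta/\sqrt{1+\delta^2}\ge\delta/\sqrt2$.

By Lemma 3, outside an event of probability $\epsilon$,
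$$\sigma_j(\delta X)\le R/j\ \text{ for all }j,\qquad R=\delta T\sqrt{18N/\epsilon}.$$
On the exceptional event we set $\Gamma=0$ and take $\tilde W=W$ below. We obtain total variation bounds that are fixed multiples of $\epsilon$, which suffices after relabelling.

(a) Conditionally on $X$, apply Lemma 4 with $A=\delta X$. This is permitted when $\kappa_\epsilon$ is small. It gives matrices $W$ and $\tilde W$ that are each standard Gaussian given $X$, and hence each independent of $X$. Set
$$\Gamma=W-\tilde W-\delta X$$
if this matrix has rank at most $k$, and $\Gamma=0$ otherwise.

The first model is $Y=W$, and the second is $Y=\delta X+\tilde W+\Gamma$. The two data sets coincide with probability at least $1-2\epsilon$.

(b) Now $R\le\kappa(k+1)^{3/2}/\log(k+2)$, where $\kappa$ can be made as small as we wish. Write $\delta X=A_1+A_2$, where $A_1$ consists of the leading $\lfloor k/2\rfloor$ singular components. Then $\|A_2\|_F\le2R/\sqrt{k+1}$.

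Conditionally on $X$, apply Lemma 5 to $A_2$ with
$$L=4R/\sqrt{k+1},\qquad J=\lceil4\log(k+2)\rceil.$$
These values satisfy $LJ\le24\kappa(k+1)$ and $2^{-J/2}\le1/(k+2)$.

In the first model take $\theta=0$ and $\Gamma=\Gamma_+$. In the second take $\theta=\delta$ and $\Gamma=\Gamma_--A_1$, so that $Y=W+A_2+\Gamma_-$. The conditional laws of $Y$ differ by at most $12\kappa$ in total variation.

In either model, replace $\Gamma$ by zero if its rank exceeds $k$. By Markov's inequality this happens with probability at most $24\kappa$. The matrix $\Gamma$ depends only on $X$ and on independent randomization, so it is independent of $\{v_{it}\}$. Take $\kappa\le\epsilon/60$. ∎

**Proof of Corollary 2.** Fix $\epsilon$. Let $q_*$ be the smallest power of two that is at least $\max(16k,q_\epsilon)$, where $q_\epsilon\ge4$ is a constant. Eventually $q_*$ is in the grid, and $\rho^g\le n^{-4}$ throughout the grid.

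By Theorem 1 and (8), $\theta_j$ belongs to all the sets $\mathcal C_j(q)$ with $q\ge q_*$, except with probability at most
$$\sum_{q\ge q_*}2me^{-q/32}+K/n .$$
This is eventually below $\epsilon$ if $q_\epsilon$ is large. On the complementary event $\hat q\le q_*$, and so $\hat\theta_j\in\mathcal C_j(q_*)$. Now apply Theorem 2, (7) and (8) with $q=q_*\le K_\epsilon(k+1)$. ∎

## Supplement: Lemmas

Lemmas 1 and 2 support the upper bounds, and Lemmas 3 to 5 the lower bound. A standard Gaussian matrix is one with independent $N(0,1)$ entries.

**Lemma 1.** Under Assumption 1, $\mathbb E\|M_a^x(b)-M_a^\circ(b)\|_F\le K|b|q\sqrt g\,\rho^g$.

**Proof.** Take $|b|=1$. The $L^2$ norm of $x_{it}-x^\circ_{it}$ is at most $K_0\rho^g/(1-\rho)$. So each entry of $Z_a^x-Z^\circ_a$ and of $D^x(b)-D^\circ(b)$ has $L^2$ norm at most $K\rho^g$. Each entry of $Z_a^\circ$ and of $D^x(b)$ has $L^2$ norm at most $K\sqrt g$. Also
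$$n\|M^x_a(b)-M^\circ_a(b)\|_F\le\|Z^x_a-Z^\circ_a\|_F\|D^x(b)\|_F+\|Z_a^\circ\|_F\|D^x(b)-D^\circ(b)\|_F .$$
Each matrix on the right has $nq$ entries, so the Cauchy–Schwarz inequality gives the result. ∎

**Lemma 2.** Under Assumption 1, $\mathbb EM_a^\circ(b)=g(\Psi b)_aI_q$. If Assumption 2 also holds, each entry of $M_a^\circ(b)$ has variance at most $K(|b|+g|b_\perp|)^2/N$.

**Proof.** Let $t_3$ and $t_4$ be the last dates of $S_{\ell3}$ and $S_{\ell4}$. Then
$$z^\circ_{i\ell}=\sum_{t\in S_{\ell4}}(C_i+C^*_{i,t_4-t})u_t-\sum_{t\in S_{\ell3}}C^*_{i,t_3-t}u_t,\qquad d^\circ_{i\ell}=\sum_t(\pi_tC_i+g^{-1}H_{it})u_t .$$
The last sum runs over sub-sample $\ell$. Here $0\le\pi_t\le1$, and $H_{it}$ is plus or minus a sum of $C^*_{ih}$ over distinct lags. The sign and the lags do not depend on $i$. On $S_{\ell3}\cup S_{\ell4}$ we have $\pi_t=1$ and $H_{it}=0$.

In $\mathbb Ez^\circ_{i\ell}d^{\circ\prime}_{i\ell}$ the terms in $C^*_{ih}$ therefore cancel, leaving $gC_iC_i'$. Different sub-samples involve different shocks. This proves the formula for the mean.

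Put $\nu=(n^2/N)^{1/4}$. By Assumption 2(c), the matrix that stacks the $C_i$ has Schatten 4-norm at most $K_0\nu$. The matrix that stacks the $C^*_{ih}$ has Schatten 4-norm at most $K_0\rho^h\nu$.

Write a column of $Z_a^\circ$ as $\sum_sA_su_s$ and a column of $D^\circ(b)$ as $\sum_tB_tu_t$, each with at most $6g$ terms. Since $b'C_i=b_\perp'C_i$,
$$\|A_s\|_4\le K\nu,\qquad\|B_t\|_4\le K\nu(|b_\perp|+|b|/g).$$
The inner product of the two columns is $\sum_{s,t}u_s'A_s'B_tu_t$. Terms belonging to different unordered pairs $\{s,t\}$ are uncorrelated. Using Assumption 2(a) for the terms with $s=t$, the variance is at most
$$K\sum_{s,t}\|A_s'B_t\|_F^2\le K\sum_s\|A_s\|_4^2\sum_t\|B_t\|_4^2\le K\nu^4(|b|+g|b_\perp|)^2 .$$
Divide by $n^2$. Symmetrizing the matrix preserves the bound. ∎

**Lemma 3.** Let the rows of the $N\times T$ matrix $X$ be independent standard Gaussian random walks. With probability at least $1-\epsilon$, $\sigma_j(X)\le\sqrt{18N/\epsilon}\,T/j$ for all $j$.

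**Proof.** The $T\times T$ cumulation matrix has singular values
$$\varsigma_l=\Big[2\sin\frac{(2l-1)\pi}{4T+2}\Big]^{-1}\le\frac{3T}{2l}.$$
By rotation invariance, $X$ has the singular values of a matrix with columns $\varsigma_l\eta_l$, where the $\eta_l$ are independent $N(0,I_N)$.

Doob's inequality for the reverse martingale of sample means shows that, with probability at least $1-\epsilon$, we have $\sum_{l\le h}|\eta_l|^2\le hN/\epsilon$ for all $h$. On this event, the Eckart–Young theorem and summation by parts give
$$\sum_{l\ge h}\sigma_l(X)^2\le\frac{9T^2}4\sum_{l}\frac{|\eta_l|^2}{\max(l,h)^2}\le\frac{9T^2N}{2\epsilon h}.$$
Take $h=\lceil j/2\rceil$. The left side is then at least $(j/2)\sigma_j(X)^2$. ∎

**Lemma 4.** Let $A$ be a nonrandom matrix with $\sigma_j(A)\le R/j$ for all $j$, where $R\le\kappa_\epsilon(k+1)^{3/2}$. There is a coupling of standard Gaussian matrices $W$ and $\tilde W$ such that
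$$\Pr\{\operatorname{rank}(A+\tilde W-W)>k\}\le\epsilon .$$
The coupling can be chosen to depend measurably on $A$.

**Proof.** Say that a matrix $B$ has cost at most $y$ if some coupling gives $\mathbb E\operatorname{rank}(B+\tilde W-W)\le y$. The following facts are immediate:

- The cost is at most $\operatorname{rank}B$.
- It is unchanged by orthogonal transformations on either side.
- It is not increased by bordering $B$ with zeros.
- It is subadditive, by gluing couplings along their common marginal.

Also, by Pinsker's inequality, some coupling has $B+\tilde W=W$ except with probability at most $\|B\|_F/2$.

*Step 1. For $y>0$, the cost of $yI_p$ is at most $K(y\sqrt p+\log2p)$.*

A $p\times p$ standard Gaussian matrix is the sum of its symmetric part $H$ and an independent antisymmetric part $S$. We can write $H=O\Lambda O'$, where $\Lambda=\operatorname{diag}(\lambda_1\le\dots\le\lambda_p)$ and $O$ is an independent Haar orthogonal matrix.

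Let $r$ be the largest number of eigenvalues in a closed interval of length $y$. With $\lambda_j=\infty$ for $j>p$, we have $\lambda_j+y\le\lambda_{j+r}$. For $s=0,\dots,r$, define
$$\lambda_j^{(s)}=\min(\lambda_j+y,\ \lambda_{j+s}).$$
These lists run from $(\lambda_j)$ to $(\lambda_j+y)$, and they interlace: $\lambda_j^{(s)}\le\lambda_j^{(s+1)}\le\lambda_{j+1}^{(s)}$.

Any list that interlaces the spectrum of a real symmetric matrix in this way is the spectrum of a positive semidefinite perturbation of rank at most one (Horn and Johnson, 2013, Section 4.3). Applying this $r$ times gives an orthogonal $U$ and a matrix $P$ of rank at most $r$, both functions of $\Lambda$, such that
$$\Lambda+P=U(\Lambda+yI_p)U'.$$
Set $W=O\Lambda O'+S$ and $\tilde W=OU\Lambda U'O'+S$. The matrix $OU$ is Haar distributed and independent of $\Lambda$, so both $W$ and $\tilde W$ are standard Gaussian. Moreover $yI_p+\tilde W-W=OPO'$. The cost is therefore at most $\mathbb Er$.

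Let $\mathcal N(I)$ count the eigenvalues of $H$ in an interval $I$. In our normalization, Theorem 2 of Aizenman et al. (2017) states that
$$\Pr\{\mathcal N(I)\ge j\}\le(K|I|\sqrt p)^j/j!\qquad\text{for all }j\ge1,$$
with an absolute constant $K$. It follows that $\mathbb Ee^{\mathcal N(I)}\le\exp(eK|I|\sqrt p)$.

Cover $[-3\sqrt p,3\sqrt p]$ by at most $7p$ adjacent half-open intervals of length $\max(y,p^{-1/2})$. A closed interval of length $y$ meets at most two of them. The standard Gaussian norm bound gives $\Pr(\|H\|>3\sqrt p)\le e^{-p/2}$. By Jensen's inequality,
$$\mathbb Er\le2\,\mathbb E\max_I\mathcal N(I)+pe^{-p/2}\le2\log(7p)+K(y\sqrt p+1).$$
This proves Step 1.

*Step 2. The general case.*

We may take $A$ diagonal, with entries $0\le a_j\le R/j$. If $R\le\epsilon$, then $\|A\|_F/2\le\epsilon$ and the Pinsker coupling suffices. So let $R>\epsilon$.

Let $A_1$ contain the entries with $j\le R^{2/3}$. Its cost is at most $R^{2/3}$. The other entries are below $R^{1/3}$, and their binary expansions give
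$$A-A_1=\sum_{y\in2^{\mathbb Z},\ y\le R^{1/3}}yP_y .$$
Here $P_y$ is a coordinate projection of rank at most $R/y$.

Put $y_0=\epsilon^2/(4R)$. Let $A_2$ be the sum of the terms with $y\ge y_0$, and $A_3$ the sum of the rest. By Step 1, the cost of $A_1+A_2$ is at most
$$R^{2/3}+K\sum_{y\in2^{\mathbb Z},\ y_0\le y\le R^{1/3}}\Big\{\sqrt{Ry}+\log(2R/y_0)\Big\}\le KR^{2/3}+K\log^2(8R/\epsilon^2)\le K_\epsilon R^{2/3}.$$
By Markov's inequality, the corresponding rank exceeds $k$ with probability at most $K_\epsilon R^{2/3}/(k+1)$. This is at most $\epsilon/2$ when $\kappa_\epsilon$ is small.

The remainder satisfies
$$\|A_3\|_F^2\le\sum_{j\ge1}\min(2y_0,R/j)^2\le4y_0R=\epsilon^2.$$
Gluing on the Pinsker coupling for $A_3$ adds at most $\epsilon/2$ to the failure probability.

The construction uses a Borel singular value decomposition, binary digits, a countable family of fixed couplings, and a maximal coupling of two explicit densities. It is therefore measurable in $A$. ∎

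**Lemma 5.** Let $A$ be nonrandom with $\|A\|_F\le L/2$, where $L>0$. Let $J\ge1$ be an integer and $W$ a standard Gaussian matrix. There are random matrices $\Gamma_+$ and $\Gamma_-$, independent of $W$, such that $\mathbb E\operatorname{rank}\Gamma_\pm\le LJ/2$ and the laws of
$$W+\Gamma_+\qquad\text{and}\qquad W+A+\Gamma_-$$
differ by at most $LJ2^{-J/2}/2$ in total variation.

**Proof.** Let $\bar A=A/L=\sum_ja_jp_jq_j'$ be a singular value decomposition, so that $\sum_ja_j^2\le1/4$. With independent random signs $e_j$, define the matrix
$$S=\Big(\sum_j\sqrt{a_j}\,e_jp_j\Big)\Big(\sum_j\sqrt{a_j}\,e_jq_j\Big)',$$
which has rank at most one and mean $\bar A$.

Let $\tilde S$ be an independent copy. The Frobenius inner product is $\langle S,\tilde S\rangle=(\sum_ja_je_j\tilde e_j)^2$. Khintchine's inequality gives
$$\mathbb E\langle S,\tilde S\rangle^h\le(2h-1)!!\,4^{-h}\le2^{-h}h! .\tag{S.1}$$

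By Bernstein's inequality, every polynomial $P$ of degree at most $J$ satisfies $|P'(0)|\le J\max_{[-1,1]}|P|$. The Hahn–Banach and Riesz theorems then give a signed measure $\nu=\nu_+-\nu_-$ on $[-1,1]$, of total variation at most $J$, with
$$\int y^h\,d\nu(y)=\mathbf 1\{h=1\}\qquad\text{for }0\le h\le J.$$
In particular, $\nu_+$ and $\nu_-$ have equal masses, each at most $J/2$.

Let $\Gamma_+(t)$ and $\Gamma_-(t)$ be independent compound Poisson processes with jumps $yS$. The scalars $y$ arrive with intensity $\nu_+$ and $\nu_-$ respectively, and each jump uses an independent copy of $S$. Set $\Gamma_\pm=\Gamma_\pm(L)$. The rank is at most the number of jumps, whose mean is at most $LJ/2$.

Interpolate between the two laws by
$$Y_t=W+\Gamma_+(t)+\Gamma_-(L-t)+(L-t)\bar A,\qquad0\le t\le L.$$
Let $\varphi$ be the density of $W$. Convolutions commute, so the derivative in $t$ of the density of $Y_t$ is the convolution of a probability measure with $\varphi Q$, where
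$$Q(w)=\int\mathbb E_S\exp\Big\{y\langle S,w\rangle-\tfrac12y^2\|S\|_F^2\Big\}\,d\nu(y)-\langle\bar A,w\rangle .$$

Expand the exponential as $\sum_hy^hH_h(S,w)$. These Hermite terms satisfy
$$\int H_h(S,w)H_{h'}(\tilde S,w)\varphi(w)\,dw=\mathbf 1\{h=h'\}\,\langle S,\tilde S\rangle^h/h! .$$
In $Q$, the term $h=1$ cancels $\langle\bar A,w\rangle$, and the other terms with $h\le J$ vanish. By (S.1),
$$\int Q^2\varphi\le J^2\sum_{h>J}2^{-h}=J^22^{-J}.$$
The derivative of the density of $Y_t$ therefore has $L^1$ norm at most $J2^{-J/2}$. Integrating over $0\le t\le L$ and dividing by two gives the bound in total variation. ∎
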